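# Orlicz valuations and the polar body

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Orlicz addition other than the $L_p$ additions and every $n\ge2$, the $SL(n)$ contravariant and covariant Orlicz valuations are classified on polytopes, and on convex bodies, that contain the origin in their interiors. No continuity, measurability or homogeneity is assumed. For $n\ge3$ they are the multiples of the polar body operator and of the identity. The planar case of the classification of Li and Leng is also settled, and two further operators appear in it.

## 1. Introduction

The Brunn–Minkowski theory [13] and its $L_p$ and Orlicz extensions each rest on an addition of convex bodies, and each addition has its own valuations.

Write $\mathcal K_o^n$ and $\mathcal P_o^n$ for the convex bodies and the polytopes in $\mathbb R^n$ containing the origin. Write $\mathcal K_{(o)}^n$ and $\mathcal P_{(o)}^n$ for those containing it in their interiors. Let $\varphi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing, with $\varphi(0)=0$ and $\varphi(1)=1$. For $a,b\ge0$ put
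$$a\oplus b=\inf\{\lambda>0:\varphi(a/\lambda)+\varphi(b/\lambda)\le1\}.$$
The *Orlicz sum* of Gardner, Hug and Weil [1] and Xi, Jin and Leng [14] has support function $h_{K+_\varphi L}=h_K\oplus h_L$. The choice $\varphi(t)=t^p$ gives $L_p$ addition $+_p$. **We assume throughout that $+_\varphi\ne+_p$ for all $p\ge1$.**

A map $Z$ from one of the four classes to $\mathcal K_o^n$ is an *Orlicz valuation* if
$$Z(K\cup L)+_\varphi Z(K\cap L)=ZK+_\varphi ZL$$
whenever $K$, $L$ and $K\cup L$ lie in the class. It is *$SL(n)$ contravariant* if $Z\psi K=\psi^{-t}ZK$ for all $\psi\in SL(n)$, and *$SL(n)$ covariant* if $Z\psi K=\psi ZK$.

For $L_p$ addition, such valuations on $\mathcal P_o^n$ were classified by Ludwig [7], Haberl [2], Parapatits [10, 11] and Li and Leng [4]. For the other Orlicz additions the following is known.

**Theorem 1.1** (Li and Leng [5]). *Let $n\ge3$. The only $SL(n)$ contravariant Orlicz valuation on $\mathcal P_o^n$ is $P\mapsto\{o\}$. The $SL(n)$ covariant ones are the maps $P\mapsto cP$, $c\in\mathbb R$.*

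Its proof dissects simplices with a vertex at the origin. But polar bodies and Orlicz projection bodies [9] are defined on $\mathcal K_{(o)}^n$, and a valuation on that class need not extend to such simplices. The classifications on the smaller classes by Ludwig [8], for Minkowski valuations, and by Haberl and Parapatits [3], for real valuations, assume continuity or semicontinuity. We know of none for Orlicz valuations. We prove one that needs no regularity, even for general convex bodies.

Let $K^*$ be the polar body of $K$, and let $\rho$ be the rotation of $\mathbb R^2$ by $\pi/2$.

**Theorem 1.2.** *Let $n\ge2$, and let $\mathcal Q$ be $\mathcal P_{(o)}^n$ or $\mathcal K_{(o)}^n$. A map $Z:\mathcal Q\to\mathcal K_o^n$ is an $SL(n)$ contravariant Orlicz valuation if and only if there is $c\in\mathbb R$ such that*
$$ZK=cK^*$$
*for all $K\in\mathcal Q$, or $n=2$ and $ZK=c\rho K$ for all $K\in\mathcal Q$.*

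**Theorem 1.3.** *Let $n\ge2$, and let $\mathcal Q$ be $\mathcal P_{(o)}^n$ or $\mathcal K_{(o)}^n$. A map $Z:\mathcal Q\to\mathcal K_o^n$ is an $SL(n)$ covariant Orlicz valuation if and only if there is $c\in\mathbb R$ such that*
$$ZK=cK$$
*for all $K\in\mathcal Q$, or $n=2$ and $ZK=c\rho K^*$ for all $K\in\mathcal Q$.*

The $L_p$ projection and moment bodies show that both statements fail for every $L_p$ addition. Noncommutative Orlicz additions are covered in Remark 6.3.

We also settle the dimension missing from Theorem 1.1. Let $P\in\mathcal P_o^2$ be two-dimensional with $o\in\partial P$. Put $E^+P=[o,p]$ and $E^-P=[o,q]$, where $p$ is the first vertex after $o$ and $q$ the last vertex before $o$, counterclockwise. Put $E^\pm P=\{o\}$ if $o\in\operatorname{int}P$, and $E^\pm P=P$ if $\dim P\le1$.

**Theorem 1.4.** *The $SL(2)$ covariant Orlicz valuations on $\mathcal P_o^2$ are exactly the maps*
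$$P\mapsto cP,\qquad P\mapsto cE^+P,\qquad P\mapsto cE^-P\qquad(c\in\mathbb R).$$
*The contravariant ones are their compositions with $\rho$.*

Edges through the origin occur in the classifications of Minkowski valuations in [7, 4] as well.

As in [5], the source of rigidity is that $\oplus$ is not associative. We use this through the functional equation of Section 3. Section 4 adapts Ludwig's reduction to double pyramids [6] to an addition without subtraction. The main step is the planar case in Section 5, where convexity of support functions supplies the continuity we need along special families of polygons.

## 2. Preliminaries and notation

Square brackets denote convex hulls, and $e_1,\dots,e_n$ is the standard basis. If $K\cup L$ is convex, then $h_{K\cup L}=\max\{h_K,h_L\}$ and $h_{K\cap L}=\min\{h_K,h_L\}$. Conversely,
$$\min\{h_K,h_L\}=h_M\quad\Longrightarrow\quad K\cup L\text{ is convex and }K\cap L=M. \tag{2.1}$$
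Indeed, suppose $y\in[K,L]$ is separated from $K$ by $u$ and from $L$ by $u'$. Then $h_M(x)<x\cdot y$ on $[u,u']$. This segment contains a point where $h_K=h_L$, which contradicts $y\in[K,L]$.

Thus $K\mapsto[K,S]$ preserves convex unions and the corresponding intersections, while polarity interchanges them. The maps in Theorems 1.2 and 1.3 are therefore valuations, and the two theorems are equivalent via $K\mapsto Z(K^*)$.

The operation $\oplus$ is commutative, positively homogeneous, convex and nondecreasing in each variable, with $a\oplus0=a$ and $1\oplus1>1$. We use no other properties of it. They imply that $\oplus$ is continuous and that $\max\{a,b\}\le a\oplus b\le a+b$. They also give $\eta\in[0,1)$ such that $b\mapsto a\oplus b$ is constant on $[0,\eta a]$ and strictly increasing afterwards. Hence we have the following (compare [5, Section 2]).

**Proposition 2.1.**

(i) *If $a\oplus b=a\oplus c$, then $b=c$ or $\max\{b,c\}\le\eta a$. In particular, $b=c$ if $b\ge a$.*

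(ii) *If $a,b\le c$ and $a\oplus b=c\oplus c$, then $a=b=c$.*

A *scalar valuation* is a nonnegative function $g$ with $g(K\cup L)\oplus g(K\cap L)=g(K)\oplus g(L)$. We write $z(K,x)=h_{ZK}(x)$. For a covariant Orlicz valuation this is a scalar valuation in $K$, it is sublinear in $x$, and $z(\psi K,x)=z(K,\psi^tx)$ for $\psi\in SL(n)$.

If $Z$ is a covariant Orlicz valuation, so are its real multiples and its *conjugates* $K\mapsto\psi^{-1}Z\psi K$, $\psi\in GL(n)$. In the plane put
$$K^\dagger=\rho K^*=\{y:\det(q,y)\le1\text{ for all }q\in K\}.$$
This operator is $SL(2)$ covariant and $K^{\dagger\dagger}=-K$. So $Z^\dagger(K^\dagger)=ZK$ defines another covariant Orlicz valuation. All these operations preserve the list in Theorem 1.3.

## 3. A functional equation

Let $K_t\subset K'_t$ be increasing families with
$$K_t\cup K'_s=K'_t,\qquad K_t\cap K'_s=K_s\qquad(s\le t).$$
We call such families, and their reversals, *parallel*. The functions $f(t)=z(K_t,x)$ and $g(t)=z(K_t',x)$ then satisfy
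$$f(s)\oplus g(t)=f(t)\oplus g(s)\quad\text{for all }s,t. \tag{3.1}$$
Note that (3.1) is symmetric in $f$ and $g$.

**Lemma 3.1.** *There is $\theta>1$, depending only on $\varphi$, with the following property. Let $f,g\ge0$ satisfy (3.1) on an interval, with $f$ continuous. Then $f=g$ in each of these cases:*

(a) *$f(s)=g(s)$ for some $s$;*

(b) *$f(t)>\theta\max\{f(s),g(s)\}$ for some $s,t$, as happens when $f$ is unbounded.*

*Proof.* (a) If $f(s)=g(s)$, then $f(s)\oplus g(t)=f(s)\oplus f(t)$ for all $t$. By Proposition 2.1 and the continuity of $f$, the set $\{f=g\}$ is open. Letting $s\to t$ within this set shows that it is also closed.

(b) We use an argument from Karamata's theory of regular variation. Suppose there is a counterexample for each $\theta=k^2$. Scale it so that $f(t)=k$ and $f(s),g(s)<1/k$. For $r\in[1/k,k]$, choose a point where $f=r$, and let $r+\delta_k(r)$ be the value of $g$ there. Then $\delta_k(r)\ne0$ by (a). Comparison with $s$ in (3.1) gives $|\delta_k(r)|\le1/k$. With $N(a,b)=a\oplus b$,
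$$N(r,ur+\delta_k(ur))=N(r+\delta_k(r),ur).$$

Let $U$ be the set of $u>0$ such that $N$ is differentiable at $(1,u)$. Its complement is countable. For fixed $r>0$ and $u\in U$ we obtain
$$(\partial_2N(1,u)+o(1))\,\delta_k(ur)=(\partial_1N(1,u)+o(1))\,\delta_k(r). \tag{3.2}$$
Both derivatives are positive on $U_0=U\cap(\eta,1/\eta)$, and every positive number is a finite product of elements of $U_0$. Hence
$$\chi(u)=\lim_{k\to\infty}\delta_k(ur)/\delta_k(r)$$
exists for all $u>0$, is positive, and does not depend on $r$. So $\chi$ is multiplicative. On $U_0$ it equals $\partial_1N/\partial_2N$, which is nonincreasing by convexity. Therefore $\chi(u)=u^{1-p}$ with $p\ge1$.

For $\nu(u)=N(1,u)$, equation (3.2) now gives $u^{1-p}\nu'=\nu-u\nu'$ on all of $U$. Since $\nu$ is Lipschitz and $\nu(0)=1$, we get $\nu(u)=(1+u^p)^{1/p}$. This contradicts $+_\varphi\ne+_p$. ∎

We fix this $\theta$.

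**Lemma 3.2.** *Let $g_\lambda(t)\ge0$ be separately continuous on a product of intervals, and let any two of the functions $g_\lambda$ satisfy (3.1). If $g_\mu(t)>\theta g_\mu(s)$ for some $\mu,s,t$, then $g_\lambda=g_\mu$ for all $\lambda$.*

*Proof.* The set $\{\lambda:g_\lambda=g_\mu\}$ is closed by continuity and open by Lemma 3.1(b). ∎

## 4. Reduction to double pyramids

Let $n\ge2$, let $H$ be a hyperplane through $o$, and let $Q\subset H$ be a polytope with $o$ in its interior relative to $H$. Let $u,v$ lie on opposite sides of $H$, with $[Q,u,v]\cap H=Q$. We call $[Q,u,v]$ a *double pyramid over $H$*. It is *straight* if $o\in[u,v]$. For a scalar valuation $g$ and small $\varepsilon>0$,
$$g[Q,u,v]\oplus g[Q,-\varepsilon v,-\varepsilon u]=g[Q,u,-\varepsilon u]\oplus g[Q,-\varepsilon v,v]. \tag{4.1}$$

**Lemma 4.1.** *Let $x\ne o$ and $c\ge0$, and let $g_0$ be either the constant $c$ or $P\mapsto ch_P(x)$. Suppose a scalar valuation $g$ on $\mathcal P_{(o)}^n$ agrees with $g_0$ on double pyramids over $x^\perp$. Then $g(P)=g_0(P)$ whenever the vertices $v$ of $P$ have distinct heights $x\cdot v$.*

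*Proof.* Consider all polytopes $P=[Q,V]$, where $Q\subset x^\perp$ is as above and $V$ is a finite set with distinct nonzero heights of both signs. We use induction on $|V|$. If $|V|=2$, then $P$ is a double pyramid with base $P\cap x^\perp$.

Otherwise, take $v,v'\in V$ on the same side, with $v$ nearer to $x^\perp$. Let $w$ be the point where their line meets $x^\perp$, and put $S=[Q,V\setminus\{v,v'\}]$. Since $v$ divides $[w,v']$,
$$g(P)\oplus g[S,w,v]=g[S,w,v']\oplus g[S,v].$$
The same identity holds for $g_0$, and the induction hypothesis covers the last three terms. As $g_0(P)\ge g_0[S,w,v]$, Proposition 2.1 gives $g(P)=g_0(P)$. ∎

**Lemma 4.2.** *Let $Z$ be an $SL(n)$ covariant Orlicz valuation on $\mathcal P_{(o)}^n$, and let $c\ge0$. If*
$$z([Q,-ae_1,be_1],e_1)=cb$$
*for all $a,b>0$ and all bases $Q\subset e_1^\perp$, then $ZP=cP$ for all $P$.*

*Proof.* Fix $x\ne o$ and put $g=z(\cdot,x)$. By covariance, $g(P)=ch_P(x)$ for straight double pyramids over $x^\perp$. For a general one with $x\cdot u>0$, the right side of (4.1) tends to $c\,x\cdot u$ as $\varepsilon\to0$. Thus $g[Q,u,v]\le c\,x\cdot u$ for all double pyramids over $x^\perp$. This bound shows that the second term of (4.1) tends to $0$, so equality holds. Lemma 4.1 and continuity in $x$ finish the proof. ∎

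The next proof combines the shearing argument of [3] with the doubling argument of [5].

**Lemma 4.3.** *If an $SL(n)$ invariant scalar valuation $g$ on $\mathcal P_{(o)}^n$ equals $c$ on all straight double pyramids, then $g\equiv c$.*

*Proof.* Fix a base $Q\subset e_n^\perp$, and let $M$ be the supremum of $g$ over double pyramids with this base. By (4.1), $M\le c\oplus c$.

Suppose $\gamma=g[Q,u,v]>c$, where $u=b(e_n+\xi)$, $v=-a(e_n+\zeta)$, $a,b>0$ and $\xi,\zeta\in e_n^\perp$. The second term of (4.1) is then less than $c$. For small $\varepsilon$, we may decrease $a,b$ in the first term and keep the second term fixed, and the sum is still $c\oplus c$. By Proposition 2.1 the value $\gamma$ does not change. By invariance under shears, it is therefore taken whenever $a,b$ are small and $\xi-\zeta$ has its original value $\delta$.

For small $a,b$ and much smaller $a',b'$, the polytopes
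$$[Q,b(e_n+2\delta),-a'(e_n+\delta)],\qquad[Q,b'(e_n+\delta),-ae_n]$$
have a double pyramid as their union and a straight one as their intersection. Hence $\gamma\oplus\gamma\le M\oplus c$. Letting $\gamma\to M$ contradicts Proposition 2.1. So $M=c$, and (4.1) gives $g=c$ on double pyramids. Now apply Lemma 4.1. ∎

## 5. $SL(2)$ covariant valuations

In this section $Z$ is an $SL(2)$ covariant Orlicz valuation on $\mathcal P_{(o)}^2$, and $f=z(\cdot,e_1)$. The *axis* $\mathbb Re_1$ divides a polygon into an upper and a lower half. Put $\phi_ry=y+ry_2e_1$, so that $\phi_r^tx=x+rx_1e_2$.

Write a polygon as
$$P=\{y:-d'\le y_2\le d,\ \alpha(y_2)\le y_1\le\beta(y_2)\}.$$
The graphs of $\beta$ and $\alpha$ split into four arcs: upper right, lower right, lower left and upper left, numbered in this order. For $\mathbf t\in\mathbb R^4$, define $P(\mathbf t)$ by applying $\phi_{t_i}$ to the $i$th arc. It belongs to $\mathcal P_{(o)}^2$ for $\mathbf t$ in
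$$D=\{\mathbf t:t_i\le t_{i+1}+\sigma_i\text{ for all }i\in\mathbb Z/4\}.$$
Here $\sigma_1,\sigma_3$ are the absolute values of the jumps of $\beta',\alpha'$ at $0$, and $d'\sigma_2$, $d\sigma_4$ are the lengths of the bottom and top faces.

Fix $x$ and put $F(\mathbf t)=z(P(\mathbf t),x)$ and $\mathbf 1=(1,1,1,1)$. Since $P(\mathbf t+r\mathbf1)=\phi_rP(\mathbf t)$, the function $F$ is convex in the direction $\mathbf1$. If $\mathbf t,\mathbf t'$ are opposite vertices of a coordinate box in $D$, then the union and intersection of $P(\mathbf t)$ and $P(\mathbf t')$ are convex and depend only on the box. Hence
$$F(\mathbf t)\oplus F(\mathbf t')\ \text{ depends only on the box.} \tag{5.1}$$

**Lemma 5.1.** *$F$ is continuous on $D$.*

*Proof.* If all $\sigma_i$ vanish, $D$ is a line and the claim is clear. Otherwise fix $\mathbf t^0\in D$. Some defining inequality, say the $j$th, is strict there. Two points of $D$ near $\mathbf t^0$ can each be moved to their coordinatewise maximum within $D$, by raising the coordinates in the order $j,j-1,j-2,j-3$. So they are joined by at most eight coordinate steps near $\mathbf t^0$.

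Let $M$ be the upper limit of $F$ at $\mathbf t^0$, the value at $\mathbf t^0$ included. It suffices to prove that $M<\infty$ and, if $M>0$, the following:

$(*)$ If $\mathbf t^k,\mathbf u^k\to\mathbf t^0$ in $D$ differ only in the $i$th coordinate and $F(\mathbf t^k)\to M$, then $F(\mathbf u^k)\to M$.

We use induction on the number of defining inequalities that are equalities at $\mathbf t^0$.

Suppose there are none. Near $\mathbf t^0$, (5.1) gives
$$F(\mathbf t+\delta e_i)\oplus F(\mathbf t+\delta\mathbf1-\delta e_i)=F(\mathbf t)\oplus F(\mathbf t+\delta\mathbf1).$$
Now $F$ is bounded on a segment through $\mathbf t^0$ in the direction $\mathbf1$. Applying the identity for $i=1,\dots,4$ in turn bounds $F$ on a neighbourhood of $\mathbf t^0$. By convexity, $F$ is uniformly Lipschitz in the direction $\mathbf1$ on a smaller neighbourhood. In the situation of $(*)$, the right side therefore tends to $M\oplus M$. Both terms on the left have upper limit at most $M$, so Proposition 2.1(ii) gives $(*)$.

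Otherwise, take a maximal run of consecutive equalities, linking $t_m,t_{m+1},\dots,t_l$. Then $m\ne l$. Slightly lowering $t_m$, or slightly raising $t_l$, removes one equality and creates none. So for each $i$ there is an arbitrarily short vector $\mathbf h$, along a coordinate axis other than the $i$th, with two properties: $\mathbf t+\mathbf h\in D$ for all $\mathbf t\in D$ near $\mathbf t^0$, and $F$ is continuous at $\mathbf t^0+\mathbf h$. If $\mathbf t,\mathbf u$ near $\mathbf t^0$ differ only in the $i$th coordinate, then
$$F(\mathbf u)\oplus F(\mathbf t+\mathbf h)=F(\mathbf t)\oplus F(\mathbf u+\mathbf h).$$
Thus a coordinate step increases $F$ by a bounded amount, and $M<\infty$. If $M>0$, choose $\mathbf h$ so short that $\eta F(\mathbf t^0+\mathbf h)<M$. Then $(*)$ follows from Proposition 2.1(i). ∎

Suppose that $[p,q]\subset\partial P$, that the line $q+\mathbb Rp$ supports $P$, and that $P\cup[p,q,q+Tp]$ is convex. We call the family
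$$P\cup[p,q,q+tp],\qquad0\le t\le T,$$
a *wedge with pivot $p$*. When $p$ is placed on the axis, a wedge is a coordinate segment in $D$. Hence **$z(\cdot,x)$ is continuous along every wedge.**

The next lemma is the criterion by which we shall recognize the identity. Let $\Omega=\{y:0\le y_1<1\}$. The subscripts $+$ and $-$ denote points of $\Omega$ strictly above and below the axis. Put
$$f_a(u_-,u_+)=f[-ae_1,u_-,e_1,u_+].$$

**Lemma 5.2.** *Let $c>0$. Suppose that for each compact $B\subset\Omega$ there are $v_\pm\in\Omega$ such that, for all sufficiently small $a>0$,*
$$f_a(v_-,u_+)=c=f_a(u_-,v_+)\quad\text{for all }u_\pm\in B.$$
*Then $ZP=cP$ for all $P$.*

*Proof.* Let $B=[-Re_2,Re_2]$. Choose $v_+$ for $B$, and then $v_-$ for $B\cup\{v_+\}$. For any pair $(u_-,u_+)$ and small $\varepsilon>0$,
$$f_a(u_-,u_+)\oplus f_a(-\varepsilon e_2,\varepsilon e_2)=f_a(u_-,\varepsilon e_2)\oplus f_a(-\varepsilon e_2,u_+).$$
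If three of these terms equal $c$, so does the fourth. Apply this successively to $(v_-,v_+)$, $(v_-,u_+)$, $(u_-,v_+)$ and $(u_-,u_+)$. For small $a$, it gives $f_a(u_-,u_+)=c$ for all $u_\pm\in B$.

Now fix a base $Q\subset\mathbb Re_2$ and $a,b>0$. Choose $T$ with $cT>\theta\max\{cb,f[Q,-ae_1,be_1]\}$. Since $R$ was arbitrary, covariance under $\operatorname{diag}(t,1/t)$ gives $a'\in(0,a)$ with
$$f[Q,-a'e_1,te_1]=ct\quad\text{for }b\le t\le T.$$
This family is parallel to $[Q,-ae_1,te_1]$. Lemma 3.1(b) yields $f[Q,-ae_1,be_1]=cb$, and Lemma 4.2 applies. ∎

Suppose a line through $o$ cuts off from $P$ a triangle $[p',p,v]$ with base $[p',p]$ on the line. Let $w\in[p',v]$ be the point for which $[o,w]$ is parallel to $[v,p]$. Replace the triangle by
$$[p',w,(1-\lambda)v+\lambda p,p],\qquad0\le\lambda\le1.$$
This is a wedge with pivot $w$, traversed backwards, and it ends at the triangle $[p',p,w]$. Repeat the construction indefinitely, exchanging $p$ and $p'$ each time.

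The resulting decreasing family $P^\lambda$, $\lambda\ge0$, is a *flattening* of $P$, and $z(P^\lambda,x)$ is continuous in $\lambda$. The apex is moved alternately by two fixed homotheties with centres $p'$ and $p$ and ratios in $(0,1)$. Hence the even and the odd apexes converge to points of the open segment $(p',p)$.

Call $Z$ *tame* if the sequence $z(P^k,x)$, $k\in\mathbb N$, is bounded for every flattening and every $x$ with $x\cdot p\ne0$.

**Lemma 5.3.** *If $Z$ is not tame, there is $c\in\mathbb R$ with $ZP=cP^\dagger$ for all $P$.*

*Proof.* Let $z(P^k,x)$ be unbounded. We may assume that $P^\lambda=U_0\cup L^\lambda$, with lower halves $L^\lambda$ on the base $[-ae_1,be_1]$, and that $x_1\ne0$. Say that an upper half $U$ on this base *fits* $L$ if $U\cup L$ is convex.

We claim that, for each $j$ and $r$, the value $z(U\cup\phi_rL^j,x)$ is the same for all $U$ that fit. For $r=0$, apply Lemma 3.1(b) along $L^\lambda$, $\lambda\ge j$, first to $U_0$ and $U_0\cap U$, and then to $U_0\cap U$ and $U$. For general $r$ it suffices to compare nested halves $U'\subset U$. For large $k$ both fit $[L^k,\phi_rL^k]$. The lower halves
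$$L^k,\quad[L^k,\phi_rL^k],\quad\phi_rL^k,\quad\phi_rL^j$$
are joined in this order by monotone families made of wedges. By Lemma 3.1(a), the equality at $L^k$ persists along them. This proves the claim.

By covariance, whenever $x_1'x_1>0$, the value $z(Q,x')$ is the same for all polygons $Q$ with lower half $L^k$. Such polygons are characterized as follows: $Q^\dagger$ lies in the strip $-1/a\le y_2\le1/b$ and has a prescribed edge $[p_k,q_k]$ joining the lower boundary line to the upper one. Put $\omega=b/a$. Then $p_k+\omega q_k$ is a positive multiple of $e_1$, and $V_k=\det(p_k,q_k)\to\infty$.

Changing the sign of $Z^\dagger$ and conjugating by a reflection if necessary, assume $x_1>0$ and $\omega\ge1$. By covariance there are sublinear functions $A_k$ on $\{(s,s'):s+\omega s'>0\}$ such that
$$h_{Z^\dagger Q}(x')=A_k(x'\cdot p,\,x'\cdot q) \tag{5.2}$$
whenever the right side is defined, $\det(p,q)=V_k$, and
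$$p,q\in Q\subset\{\xi p+\zeta q:\ \xi+\zeta\le1,\ -1\le\omega\xi-\zeta\le\omega\}.$$

Take $j,k$ with $\kappa=V_j/V_k\le1/\omega$. Put $p=(s,-V_k)$ and $q=(s',V_j)$, where
$$s>-\omega,\qquad s'>-\frac1\omega,\qquad-\frac1\omega<s+\frac{s'+1/\omega}{\kappa}<1. \tag{5.3}$$
Let $Q$ be the convex hull of $p,e_1,q$ and a small triangle around $o$. Using $q+\kappa p=(s'+\kappa s)e_1$ and (5.3), we see that $Q$ satisfies the conditions of (5.2) both for the edge $[p,e_1]$ and for the edge $[e_1,q]$. Hence
$$A_k(s,1)=A_j(1,s')$$
on the open convex set (5.3), so both sides are constant there. The projections of this set are $(-\omega,1)$ and an interval with left endpoint $-1/\omega$.

Taking $j=0$ gives a constant $c$ with $A_k(s,1)=c$ on $(-\omega,1]$ for all large $k$. For large $j$, the convex function $A_j(1,\cdot)$ then equals $c$ near $-1/\omega$ and at $1$, hence in between. Thus $A_k(s,s')=c\max\{s,s'\}$ for large $k$. The unboundedness of $z(P^k,x)$ forces $c>0$.

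By (5.2), $Z^\dagger$ satisfies the hypothesis of Lemma 5.2 with $v_\pm=\pm V_ke_2$ and $k$ large. ∎

Call a wedge *steep* if two conditions hold:

- for some $x$ with $x\cdot p>0$, the final value of $z(\cdot,x)$ exceeds $\theta$ times the initial value;
- the half of $P$ on the side of $\mathbb Rp$ opposite to $q$ is a triangle, or a trapezoid with bases parallel to $p$.

**Lemma 5.4.** *If $Z\not\equiv\{o\}$, then one of $\pm Z$, $\pm Z^\dagger$ has a steep wedge.*

*Proof.* By Lemma 4.2 there is $Y=[-ae_1,be_1,-a'e_2,b'e_2]$ with $ZY\ne\{o\}$. Put $R=\theta^4+2$. Increasing $a$ alone, or $b$ alone, gives two quadrilaterals with convex union and intersection $Y$, so $Z$ is nontrivial on one of them. We may therefore assume $\max\{a,b\}\ge R^2\min\{a,b\}$. The product of
$$\max\{a,b\}\Big(\frac1{a'}+\frac1{b'}\Big)\quad\text{and}\quad\max\{a',b'\}\Big(\frac1a+\frac1b\Big)$$
is then at least $R^2$. After a diagonal map in $SL(2)$, both factors are at least $R$.

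Conjugating by a signed permutation, we may assume that $\mu=z(Y,e_2)>0$ is the largest of the four numbers $z(Y,\pm e_i)$. By subadditivity,
$$f(\phi_RY)=z(Y,e_1+Re_2)\ge(R-1)\mu>\theta^4f(Y).$$

For $Y$, the first factor above is $\max\{\sigma_1,\sigma_3\}$. So $\sigma_j\ge R$ for some $j$, and we can pass from $\mathbf0$ to $R\mathbf1$ within $D$ by raising the coordinates in the order $j,j-1,j-2,j-3$. One of these steps increases $f$ by a factor greater than $\theta$.

All four arcs of each $Y(\mathbf t)$ are segments. So that step is a wedge with pivot on the axis, traversed forwards or backwards. The map $\dagger$ preserves the property that all four arcs are segments, and it turns a backward wedge into a forward one with pivot on the axis. Finally, changing the sign of the valuation replaces $x$ by $-x$, so we can arrange $x\cdot p>0$. ∎

**Lemma 5.5.** *Let $Z$ be tame and have a steep wedge with $\det(p,q)=V$. Then there is a function $A:\mathbb R\to[0,\infty)$, tending to $\infty$ at $+\infty$, with the following property. For any $p,q,x$ with $\det(p,q)=V$ and $x\cdot p>0$, there is $\varepsilon>0$ such that*
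$$z([p,q,u,w],x)=(x\cdot p)\,A\Big(\frac{x\cdot q}{x\cdot p}\Big)$$
*whenever $[p,q,u,w]\in\mathcal P_{(o)}^2$, $|w|<\varepsilon$, and $u=\xi p+\zeta q$ with $0\le\zeta\le1$ and $\xi+\zeta\le1$.*

*Proof.* Put $q_t=(t,1)$. After conjugation, the steep wedge has $p=x=e_1$ and $q=q_{s_0}$ for some $s_0$. Let $H_t$ be the closed half-plane that contains $o$ and is bounded by the line through $e_1$ and $q_t$.

Let $\mathcal A_s$ consist of the polygons $P\in\mathcal P_{(o)}^2$ that have exactly one vertex below the axis and satisfy
$$e_1,q_s\in P\subset H_s\cap\{y_2\le1\}.$$
Let $\tau(P)$ be the largest $t$ for which that vertex lies in $H_t$. Then
$$P_t=P\cup[e_1,q_s,q_t],\qquad s\le t\le\tau(P),$$
is a wedge, and $P_t\in\mathcal A_t$. Flatten the lower half of $P$. Then $\tau(P^k)$ increases to $\infty$. Nested polygons give parallel wedges on their common range of $t$. So Lemma 3.2 shows, for $t\le\tau(P^k)$, that
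$$f(P^k_t)>\theta f(P^k)\ \Longrightarrow\ f(P^j)=f(P^k)\text{ whenever }\tau(P^j)\ge t. \tag{5.4}$$

Suppose $f(P^k)$ is eventually constant. By Lemma 3.1(a), $f(P^k_t)$ then has an eventual value $A_P(t)$ for each $t\ge s$. Call $P$ *good* if, in addition, $A_P(t)\to\infty$ as $t\to\infty$.

*Step 1: there is a good polygon.* Start with the steep wedge. If its lower half is a trapezoid, raise $t_2$ until it becomes a triangle. By Lemma 3.2 the values along the wedge do not change. We obtain $P\in\mathcal A_{s_0}$ for which, by (5.4), $A_P$ exists and $A_P(t)>\theta A_P(s_0)$ for some $t>s_0$.

Let $T>t-s_0$, and take $k$ large with $\tau(P^k)\ge s_0+2T$. Consider the function $F$ belonging to $P^k$, for which $\sigma_1\ge2T$. Given $r\in[-T,0]$, lower $t_2,t_3,t_4$, in this order, from $0$ to $r$. Every $t_1\in[0,T]$ remains admissible throughout. Lemma 3.2 gives
$$A_P(s_0+T+r)=F(T+r,0,0,0)=F(T+r,r,r,r)=z(P^k_{s_0+T},e_1+re_2).$$
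So $A_P$ is convex. Since $A_P(t)>A_P(s_0)$, it tends to $\infty$.

*Step 2: all polygons are good.* Let $P,P'\in\mathcal A_s$ be nested, in either order, and let $P$ be good. By tameness, $C=\sup_jf(P'^j)$ is finite. Take any $t$ with $A_P(t)>\theta\max\{A_P(s),C\}$. Fix any sufficiently late member of the flattening of the larger polygon. It contains all sufficiently late members of the flattening of the smaller one. By Lemma 3.1(b), the values along the two wedges agree on $[s,t]$. Hence $P'$ is good and $A_{P'}=A_P$.

Any two members of $\mathcal A_s$ contain a third, namely $[e_1,q_s,-\varepsilon(e_1+q_s)]$ for small $\varepsilon$. By Lemma 3.1(a), $P$ is good if and only if $P_t$ is good. Also, $\tau(P)$ can be arbitrarily large. So every member of every $\mathcal A_s$ is good, and all the $A_P$ are restrictions of one function $A$.

*Step 3.* Given $s$, choose $t>s$ with $A(t)>\theta A(s)$. By (5.4), $f(P)=A(s)$ for every $P\in\mathcal A_s$ with $\tau(P)\ge t$. This includes $[e_1,q_s,u,w]$ for small $w$. Covariance gives the assertion. ∎

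**Theorem 5.6.** *There is $c\in\mathbb R$ such that $ZP=cP$ for all $P\in\mathcal P_{(o)}^2$, or $ZP=cP^\dagger$ for all $P\in\mathcal P_{(o)}^2$.*

*Proof.* Let $Z\not\equiv\{o\}$. By Lemma 5.4 we may assume that $Z$ has a steep wedge, with $V=1$ after conjugation. By Lemma 5.3 we may assume that $Z$ is tame. Let $A$ be given by Lemma 5.5.

We first find a steep wedge of the opposite orientation. Choose $t>1$ with $A(t)>2\theta A(1)$. Put
$$q=(t,1),\qquad u=\varepsilon(q-e_1),\qquad w=-\varepsilon q.$$
For small $\varepsilon\in(0,1)$, Lemma 5.5 gives
$$f[e_1,q,u,w]=A(t),\qquad f[e_1-e_2,e_1,u,w]=f[e_1,e_1+e_2,u,w]=A(1).$$
The last two polygons have convex union and intersection $[e_1,u,w]$. Hence $f[e_1,u,w]\le2A(1)$. The wedge with pivot $u$ that leads from $[e_1,u,w]$ to $[e_1,q,u,w]$ is therefore steep. Its determinant is $\det(u,e_1)=-\varepsilon$. Let $\tilde A$ be its function from Lemma 5.5.

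Let $B\subset\Omega$ be compact and contain $[0,\frac12]\times[-1,1]$. Put $v_-=(\delta,-1)$ and $v_+=(\delta',\varepsilon)$. For small $\delta,\delta'>0$, and then for small $a$, Lemma 5.5 gives
$$f_a(v_-,u_+)=\delta A(1/\delta),\qquad f_a(u_-,v_+)=\delta'\tilde A(1/\delta')\qquad(u_\pm\in B).$$
Taking $u_\pm=v_\pm$ shows that these two numbers agree for all small $\delta,\delta'$. So they equal a constant $c$, which is positive because $A$ tends to $\infty$. Lemma 5.2 completes the proof. ∎

## 6. $SL(n)$ covariant and contravariant valuations

**Theorem 6.1.** *For $n\ge3$, every $SL(n)$ covariant Orlicz valuation $Z$ on $\mathcal P_{(o)}^n$ is a multiple of the identity.*

*Proof.* We use induction on $n$, starting from Theorem 5.6. For $J=[-ae_n,be_n]$ with $a,b>0$, define a covariant Orlicz valuation $Z_J$ on $\mathcal P_{(o)}^{n-1}$ by
$$h_{Z_JQ}(x)=z([Q,J],x),\qquad x\in\mathbb R^{n-1}.$$
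It is a multiple of the identity or, if $n=3$, of $\dagger$. By covariance, $Z_{-J}$ is the conjugate of $Z_J$ by a reflection. Such a conjugation fixes the identity and changes the sign of $\dagger$. So for symmetric $J$ we have $Z_JQ=cQ$. Covariance under $\operatorname{diag}(t,\dots,t,t^{1-n})$ shows that $c$ is the same for all symmetric $J$. Replacing $Z$ by $-Z$ if necessary, assume $c\ge0$.

For general $J$, the union and intersection of $J$ and $-J$ are symmetric. Hence
$$Z_JQ+_\varphi Z_{-J}Q=cQ+_\varphi cQ.$$
If $Z_J$ is a multiple of $\dagger$, the two sides have different degrees of homogeneity in $Q$, so both vanish. Otherwise $Z_{-J}=Z_J$. In both cases $Z_JQ=cQ$.

Thus, for fixed $a,b>0$, the $SL(n-1)$ invariant scalar valuation $Q\mapsto z([Q,-ae_1,be_1],e_1)$ equals $cb$ on the straight double pyramids of $e_1^\perp$. Lemmas 4.3 and 4.2 give $ZP=cP$. ∎

**Theorem 6.2.** *Let $n\ge2$ and $c\in\mathbb R$. If an $SL(n)$ covariant Orlicz valuation $Z$ on $\mathcal K_{(o)}^n$ satisfies $ZP=cP$ for all polytopes $P$, then $ZK=cK$ for all $K$.*

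*Proof for $c\ne0$.* We may assume $c=1$. Fix $\eta'\in(\eta,1)$ and put
$$\tilde z(K,x)=\max\{z(K,x),\eta'h_K(x)\}.$$

(A) *Let $K$ lie in a polytope $P$, with $h_K=h_P$ on $\{u:u\cdot w\ge0\}$. If $x\cdot w>0$, then $z(K,x)=h_K(x)$.*

Indeed, the families $[K,tw]$ and $[P,tw]$, $t\ge0$, are parallel by (2.1). The values $z([P,tw],x)$ are continuous and unbounded, so Lemma 3.1(b) applies.

(B) *Let $K\subset K'$, with $h_K=h_{K'}$ outside a closed pointed convex cone $C$ that contains neither $x$ nor $-x$. Then $\tilde z(K,x)=\tilde z(K',x)$.*

Choose $w\perp x$ with $u\cdot w<0$ on $C\setminus\{o\}$. Choose a polytope $S_0$ with $K\subset\operatorname{int}S_0$ and $\eta h_{S_0}(x)<\eta'h_K(x)$. Let $S=S_0+tw$, with $t>0$ so large that $h_S\le0$ on $C$.

On unit vectors $u$ with $u\cdot w\ge0$ we have $h_S>h_{K'}$. This persists if $w$ is replaced by $w+\varepsilon x$ for small $\varepsilon>0$, and $K'$ by a nearby polytope containing it. So (A) gives $z([K,S],x)=z([K',S],x)=h_{S_0}(x)$. By (2.1), applied to $K'$ and $[K,S]$,
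$$z(K,x)\oplus h_{S_0}(x)=z(K',x)\oplus h_{S_0}(x).$$
Now (B) follows from Proposition 2.1.

Let $K$ lie in the ball of radius $R$ about $o$, and put $h=h_K(e_n)$. For small $\varepsilon>0$ let
$$S=[-2R,2R]^{n-1}\times[-h_K(-e_n)+\varepsilon,\,h-\varepsilon],\qquad K'=[K,S].$$
Add the vertices $v$ of $S$ to $K$ one at a time. If $L$ is the current body, (B) applies with $x=e_n$ and $C=\{u:u\cdot v\ge h_L(u)\}$. Hence $\tilde z(K,e_n)=\tilde z(K',e_n)$.

On the other hand, let $C^\pm=\{(u',u_n):R|u'|\le\pm\varepsilon u_n\}$. In the chain
$$S\subset[K\cap\{y_n\ge0\},S]\subset K',$$
the first step changes the support function only in $C^+$, and the second only in $C^-$. By (B), $z(K',x)=h_S(x)$ for $x\notin C^+\cup C^-$. With $e=(2\varepsilon/R)e_1$, we get $z(K',e_n\pm e)=h+3\varepsilon$ and $z(K',e)=4\varepsilon$. Sublinearity gives
$$h-\varepsilon\le z(K',e_n)\le h+3\varepsilon.$$
Letting $\varepsilon\to0$ yields $\tilde z(K,e_n)=h$, and so $z(K,e_n)=h$. By covariance, $ZK=K$.

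*Proof for $c=0$.* Suppose $ZK\ne\{o\}$. Fix $S\in\mathcal P_{(o)}^n$ with $S\subset\frac12K$. Take a polytope between $K$ and $(1+\varepsilon)K$ and cut it repeatedly by hyperplanes. By the valuation property, some piece $T$ of diameter less than $\varepsilon$ satisfies $ZB\ne\{o\}$, where $B=K\cap P$ and $P=[T,S]$. Since $(1-\lambda)T+\lambda S\subset K$ for $\lambda\ge2\varepsilon$, the set $N=P\setminus B$ has diameter $O(\varepsilon)$.

The body $ZB$ depends only on $N$. Indeed, let $P'\supset N$ be a polytope with $B'=P'\setminus N\in\mathcal K_{(o)}^n$. The unions of $P\cap P'$ with $B$ and with $B'$ are polytopes, so $ZB=Z((P\cap P')\setminus N)=ZB'$.

Fix a ball about $o$ in $\operatorname{int}S$, and a cube $Q\subset e_n^\perp$ centred at $o$ inside this ball. For small $\varepsilon$ there are rotations $\psi_\pm$ with
$$\psi_\pm N\subset\{(y',y_n):y'\in Q,\ y_1>0,\ \pm y_n>0\}.$$
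They can be varied in open sets, so we may require that neither of the bodies $C_\pm=\psi_\pm ZB$ lies in $e_1^\perp$. Over $Q$, let $y_n=g_+(y')$ be the upper boundary of $\psi_+B$, and $y_n=-g_-(y')$ the lower boundary of $\psi_-B$. For $t,t'\in[0,R]$, consider the convex body given by
$$-g_-(y')-\min\{t'y_1,Ry_1\}\le y_n\le g_+(y')+\min\{ty_1,Ry_1\},\qquad y'\in Q,\quad y_1\ge-\varepsilon_R.$$
Here $\varepsilon_R>0$ is so small that the lower bound is negative and the upper bound positive.

This body is a polytope from which two sheared copies of $\psi_\pm N$ have been removed. Put
$$f_\pm(t)=h_{C_\pm}(x\pm tx_ne_1).$$
If the lower copy is filled in, the value of $z(\cdot,x)$ is $f_+(t)$. If the upper copy is filled in, it is $f_-(t')$. So the value on the body itself is $f_+(t)\oplus f_-(t')$.

For fixed $t'$, the families with and without the lower copy are parallel. Since $R$ is arbitrary, $f_+$ and $f_+\oplus f_-(t')$ satisfy (3.1) on $[0,\infty)$. By Lemma 3.1(b),
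$$f_+\text{ unbounded}\quad\Longrightarrow\quad f_-(t')\le\eta f_+(0)\text{ for all }t'\ge0, \tag{6.1}$$
and likewise with the two indices exchanged.

Choose signs $s_\pm$ with $h_{C_\pm}(s_\pm e_1)>0$. If $s_-=-s_+$, then $x=s_+e_n$ makes both $f_\pm$ unbounded, contradicting (6.1). If $s_-=s_+=s$, assume by symmetry that $h_{C_-}(se_1)\ge h_{C_+}(se_1)$. For $x=s(e_1+\delta e_n)$ with small $\delta>0$, the function $f_+$ is unbounded and $f_-(0)>\eta f_+(0)$. This also contradicts (6.1). ∎

*Proof of Theorems 1.2 and 1.3.* Theorems 5.6 and 6.1 give Theorem 1.3 for polytopes. Theorem 6.2, applied to $Z$ or $Z^\dagger$, extends it to convex bodies. Theorem 1.2 follows by polarity. ∎

**Remark 6.3.** The general Orlicz additions of [1] have the form $N(h_K,h_L)$, where $N$ is sublinear and nondecreasing, with $N(a,0)=N(0,a)=a$. If $N$ is not commutative, then the only covariant or contravariant valuation on $\mathcal P_{(o)}^n$ or $\mathcal K_{(o)}^n$, $n\ge2$, is $K\mapsto\{o\}$.

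To see this, exchange $K$ and $L$ in the valuation identity, and apply the identity to nested pairs. Both of its sides are then unchanged when $N$ is replaced by $N'(a,b)=N(b,a)$. So $Z$ is a valuation for $\max\{N,N'\}$ and for $(N+N')/2$. These two operations have the properties listed in Section 2. They differ but agree at $(1,1)$, so at least one is not an $L_p$ addition. Hence $Z$ is on our list. The identity for $K\subset\lambda K$ then makes $N$ commutative, unless $c=0$.

## 7. Polygons containing the origin

*Proof of Theorem 1.4.* The contravariant statement follows from the covariant one, since $\rho\psi=\psi^{-t}\rho$ for $\psi\in SL(2)$.

We first show that $E^+$ is an Orlicz valuation; $E^-$ is a conjugate of it. Let $r_P$ be the radial function of $P$, and $r_P^-$ its one-sided limit from the clockwise side. Both turn unions and intersections into maxima and minima. For $y\ne o$,
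$$\mathbf 1_{E^+P}(y)=\mathbf 1\{r_P(y)\ge1\}-\mathbf 1\{r^-_P(y)\ge1\},$$
so this is a real valuation in $P$. Sum it over the line $x\cdot y=\alpha>0$, which meets $E^+P$ at most once. It follows that $\mathbf 1\{h_{E^+P}(x)\ge\alpha\}$ is a real valuation for every $\alpha>0$. Hence the values of $h_{E^+(\cdot)}(x)$ at $K\cup L$ and $K\cap L$ are a permutation of those at $K$ and $L$, as required.

Now let $Z$ be a covariant Orlicz valuation on $\mathcal P_o^2$. Covariance gives $Z\{o\}=\{o\}$, and invariance under shears gives $ZI\subset\operatorname{lin}I$ for segments $I$. By Theorem 5.6, after scaling there are three cases.

*Case 1: $ZP=P$ on $\mathcal P_{(o)}^2$.* Let $P\in\mathcal P_o^2$ be two-dimensional and $h_P(x)>0$. Choose $w\in\operatorname{int}P$ with $x\cdot w>0$. Take $S\in\mathcal P_{(o)}^2$ so small that $h_S\le h_P$ on $\{u:u\cdot w\ge0\}$. The families $[P,tw]$ and $[P,S,tw]$ are parallel, so Lemma 3.1(b) gives $z(P,x)=h_P(x)$. The remaining $x$ form a pointed cone, on which $z(P,\cdot)$ vanishes by continuity and subadditivity. Thus $ZP=P$.

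For a segment $I$ and $x\notin I^\perp$, apply the valuation property to $[I,\pm q]$ with $o\ne q\perp x$. Proposition 2.1 gives $z(I,x)=h_I(x)$. So $ZI=I$.

*Case 2: $ZP=P^\dagger$ on $\mathcal P_{(o)}^2$.* Let $I=[-e_1,e_1]$. The families $[I,te_2]$ and $[I,te_2,-e_2]$, $0<t\le1$, are parallel. If $\rho^{-1}x$ lies above the axis, the values on the second family are continuous and unbounded. So $z([I,e_2],x)=z([I,e_2,-e_2],x)$. Letting $x\to e_2$ gives $z([I,e_2],e_2)=1$, and likewise $z([I,-e_2],e_2)=1$. But $z(I,e_2)=0$, so the valuation property gives $1\oplus0=1\oplus1$. This case cannot occur.

*Case 3: $ZP=\{o\}$ on $\mathcal P_{(o)}^2$.* Put $f=z(\cdot,e_1)$, $c=f[o,e_1]$ and $c'=f[o,-e_1]$. If $c>0$, then Lemma 3.1(b), applied to $[o,te_1]$ and $[-e_1,te_1]$, gives $ct=ct\oplus c'$ for all $t>0$. Hence $c'=0$. Replacing $Z$ by $-Z$ if necessary, we may thus assume $ZI=cI$ for all segments.

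Every two-dimensional member of $\mathcal P_o^2$ arises from a member of $\mathcal P_{(o)}^2$ by cuts along lines $H$ through $o$. Each cut satisfies $f(P\cap H^+)\le f(P)\oplus f(P\cap H)$. So $Z\equiv\{o\}$ if $c=0$. Let $c>0$. The same inequality shows that $f$ vanishes on polygons in $\{y_1\le0\}$ and on right halves of members of $\mathcal P_{(o)}^2$. Consequently $f(P)=f(P\cap\{y_1\ge0\})$. All this also holds for the valuations $cE^\pm$.

It remains to treat two-dimensional $P\subset\{y_1\ge0\}$, with $E^+P=[o,p]$ and $E^-P=[o,q]$.

Suppose $p_1>0=q_1$. For small $\varepsilon>0$, the union of $P$ and $T=[o,p,-\varepsilon e_2]$ is a right half as above, so $f(P\cup T)=0$. If $P'\subset P$ is of the same kind with the same $p$, the valuation property for $P$ and $P'\cup T$ gives $f(P')=f(P)$. Thus $f(P)$ depends only on $p$, and covariance gives $f(P)=c_+p_1$ for a constant $c_+$. Likewise $f(P)=c_-q_1$ when $p_1=0<q_1$. The valuation property for $P$ and $T$ gives $c_+\oplus c_-=c$.

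Finally suppose $p_1,q_1>0$. For small $\varepsilon>0$, the families $[P,tp]$ and $[P,tp]\cup[o,q,\varepsilon e_2]$, $t\ge1$, are parallel. The values on the second are $c_+tp_1$. So if $c_+>0$, Lemma 3.1(b) gives $f(P)=c_+p_1$. In the same way, $c_->0$ gives $f(P)=c_-q_1$. Since $p_1/q_1$ is arbitrary, one of $c_\pm$ is $0$ and the other is $c$. By covariance, $Z=cE^+$ or $Z=cE^-$. ∎

## References

[1] R. J. Gardner, D. Hug and W. Weil, The Orlicz–Brunn–Minkowski theory: a general framework, additions, and inequalities, *J. Differential Geom.* 97 (2014), 427–476.

[2] C. Haberl, Minkowski valuations intertwining with the special linear group, *J. Eur. Math. Soc.* 14 (2012), 1565–1597.

[3] C. Haberl and L. Parapatits, The centro-affine Hadwiger theorem, *J. Amer. Math. Soc.* 27 (2014), 685–705.

[4] J. Li and G. Leng, $L_p$ Minkowski valuations on polytopes, *Adv. Math.* 299 (2016), 139–173.

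[5] J. Li and G. Leng, Orlicz valuations, *Indiana Univ. Math. J.* 66 (2017), 791–819; arXiv:1510.04511.

[6] M. Ludwig, Valuations on polytopes containing the origin in their interiors, *Adv. Math.* 170 (2002), 239–256.

[7] M. Ludwig, Minkowski valuations, *Trans. Amer. Math. Soc.* 357 (2005), 4191–4213.

[8] M. Ludwig, Minkowski areas and valuations, *J. Differential Geom.* 86 (2010), 133–161.

[9] E. Lutwak, D. Yang and G. Zhang, Orlicz projection bodies, *Adv. Math.* 223 (2010), 220–242.

[10] L. Parapatits, $SL(n)$-contravariant $L_p$-Minkowski valuations, *Trans. Amer. Math. Soc.* 366 (2014), 1195–1211.

[11] L. Parapatits, $SL(n)$-covariant $L_p$-Minkowski valuations, *J. London Math. Soc.* 89 (2014), 397–414.

[12] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987 (background for Lemma 3.1).

[13] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

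[14] D. Xi, H. Jin and G. Leng, The Orlicz Brunn–Minkowski inequality, *Adv. Math.* 260 (2014), 350–374.
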